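\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\fkF}{\mathfrak{F}}
\newcommand{\fkI}{\mathfrak{I}}
\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[On stretched exponentials in pattern avoidance]{On stretched exponentials for pattern-avoiding matchings, involutions and permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical evidence suggests that many classes defined by a single forbidden pattern have a stretched exponential factor in their asymptotic enumeration. We determine such a factor for infinite families of matchings, involutions and permutations. For example, there are $(9+4\sqrt2)^n\exp(-(C+o(1))n^{1/5})$ permutations of size $n$ avoiding $12453$, and $32^n\exp(-(c+o(1))n^{1/5})$ matchings with $n$ arcs avoiding the four-arc pattern $68754132$. All of the constants are explicit multiples of one positive number. We also find the limit shape of these matchings, which appears at the scale $n^{3/5}$.
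\end{abstract}

\maketitle

\section{Introduction}

Write $\fkS_n$ for the permutations of $[n]$, $\fkI_n$ for the involutions among them, and $\fkF_{2n}$ for the involutions of $[2n]$ with no fixed point. A permutation \textbf{avoids} $\sigma$ if none of its subsequences is ordered like $\sigma$, and $\fkS_n(\sigma)$ is the set of avoiders in $\fkS_n$. In the \textbf{skew sum} $\sigma\ominus\sigma'$, a copy of $\sigma'$ is placed southeast of a copy of $\sigma$. In the \textbf{direct sum} it is placed northeast.

We regard an element of $\fkF_{2n}$ as a \textbf{matching} with $n$ arcs, each running from an \textbf{opener} to a later \textbf{closer}. For a matching $\rho$, let $\fkF_{2n}(\rho)$ and $\fkI_n(\rho)$ be the matchings and involutions in which no set of arcs forms a copy of $\rho$. Fang, Hamaker and Troyka showed that these sets have at most exponential size exactly when $\rho=\sigma\ominus\sigma^{-1}$ for some $\sigma$. In that case they coincide with the sets defined by ordinary avoidance of $\rho$ \cite[Theorem 2.3, Corollary 2.4]{FHT}. Their Sections 4.4 and 5.3 ask for a better understanding of the asymptotics of such classes.

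In the classical solved cases, such as monotone patterns \cite{Reg} and $1342$ \cite{Bon97}, exponential growth is corrected by a power of $n$. Other classes appear to behave like $\mu^n\mu_1^{n^\alpha}$ with $0<\mu_1,\alpha<1$. The second factor is called a \textbf{stretched exponential}. On numerical grounds it has been conjectured for $1324$-avoiding permutations \cite{CGZ}, for ten of the sixteen Wilf classes of patterns of size five \cite{CCGI}, and for $1324$- and $4231$-avoiding involutions \cite{BGP}. Stretched exponentials have been established for other objects, including compacted trees \cite{EFW}, but we know of no class defined by one pattern for which the exponent $\alpha$ has been determined. We find the exponent, and prove that the constant in front of it exists, for three infinite families.

\begin{definition}
A permutation $\pi\in\fkS_n$ and a Dyck path of length $2n$ are \textbf{compatible} if the $a$th up step precedes the $\pi(a)$th down step for every $a$. Joining these pairs of steps by arcs identifies compatible pairs with matchings. The \textbf{hull} $H_\pi$ is the lowest path compatible with $\pi$, and the compatible paths are those weakly above it.
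\end{definition}

The peaks of $H_\pi$ correspond to the right-to-left minima of $\pi$. The minimum $(a,b)$ gives a peak of height $a-b+1$ at time $a+b-1$.

\begin{example}
The hull of $2413$ is $UUUDDUDD$, and the resulting matching is $(15)(28)(34)(67)$. Two more matchings have this permutation. Their paths are $UUUDUDDD$ and $UUUUDDDD$.
\end{example}

The $2431$-avoiding permutations have growth rate $8$ \cite{Bon97}. Our first result measures the cost of keeping their hulls low. Let $\mu_d$ be the growth rate of those whose hull has height at most $d$. It exists because they are closed under direct sums.

\begin{theorem}\label{t:kappa}
There is a constant $0<\kappa<\infty$ such that $d^{4/3}\log(8/\mu_d)\to\kappa$.
\end{theorem}

For $r\ge0$, put
\[
\sigma_r=132\ominus\big((r{+}1)\,r\cdots1\big),\qquad \rho_r=\sigma_r\ominus\sigma_r^{-1},\qquad \nu=r+\sqrt8 .
\]
Thus $\sigma_0=2431$ and $\rho_0=68754132$, while $\sigma_1=35421$ is the reverse of $12453$. Also put
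\[
B=\frac{\Gamma(1/4)^2}{4\sqrt\pi},\qquad c=5\cdot2^{-2/5}B^{4/5}\kappa^{3/5}.
\]

\begin{theorem}\label{t:main}
Fix $r\ge0$, with $r\ge1$ in part (c). As $n\to\infty$,
\begin{align*}
(a)\quad |\fkF_{2n}(\rho_r)|&=(2\nu)^{2n}\exp\Big(-(c+o(1))\big(\sqrt8\,n/\nu\big)^{1/5}\Big),\\
(b)\quad\ \, |\fkI_{n}(\rho_r)|&=(2\nu+1)^{n}\exp\Big(-(c+o(1))\big(\sqrt8\,n/(2\nu+1)\big)^{1/5}\Big),\\
(c)\quad\ |\fkS_{n}(\sigma_r)|&=\nu^{2n}\exp\Big(-(c+o(1))\,(r/\nu)^{2/5}\big(\sqrt8\,n/\nu\big)^{1/5}\Big).
\end{align*}
\end{theorem}

The growth rate in (c) is due to B\'ona \cite{Bon05}, whose method of removing extreme entries we use. The new content is the second factor. By \cite[Theorem 2.3]{FHT}, parts (a) and (b) also count involutions avoiding $\rho_r$ in the ordinary sense.

The proof also shows what a typical avoider looks like. Define $f_*$ on $[0,1]$ by
\[
f_*(t)=B^{-3/5}\sin^{3/2}\phi,\qquad t=\frac{\int_0^\phi\sin^{3/2}x\,dx}{\int_0^\pi\sin^{3/2}x\,dx}\qquad(0\le\phi\le\pi).
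\]

\begin{theorem}\label{t:shape}
Choose a matching uniformly from $\fkF_{2n}(68754132)$, and let $A(x)$ be the number of its arcs $(i,j)$ with $i\le x<j$. Then $n^{-3/5}A(2nt)$ converges to $(2\kappa)^{3/10}f_*(t)$ in probability, uniformly for $t\in[0,1]$.
\end{theorem}

The exponents come from a competition. A matching in $\fkF_{2n}(\rho_0)$ is a $2431$-avoider together with a Dyck path above its hull. Pushing the hull down to height $d$ costs about $n/d^{4/3}$ in the exponent, while lifting the path to height $d$ costs about $d^2/n$. These balance at $d=n^{3/5}$. A similar competition occurs for compressed walks \cite{BGJL}. The height scale $n^{3/4}$ behind Theorem~\ref{t:kappa}, and the stable walk that explains it, appear in work on Tamari intervals \cite{Cha} and parked trees \cite{CC}. We do not use results from those papers.

\medskip
\noindent\textbf{Outline:} Section~\ref{sec:trees} encodes $2431$-avoiders by weighted trees. Section~\ref{sec:height} studies trees of bounded height and proves Theorem~\ref{t:kappa}. We deduce Theorems~\ref{t:main} and~\ref{t:shape} in Section~\ref{sec:enum}, and Section~\ref{sec:future} lists what remains open.

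\section{Results on weighted trees}\label{sec:trees}

\subsection{From permutations to trees}
Every Dyck path is the contour of a plane forest. Roots lie on level $1$, so the height of the path is the number of levels. For a Laurent series $X$ in $s$, let $[X]$ be the series left after discarding negative powers. We call the exponent of $s$ the \textbf{label}. We write $X_k$ for the coefficient of $s^k$ and $\|X\|=\sum_k|X_k|$, and we compare series coefficientwise. Let
\[
\Lambda=\frac s{16}+\frac14+\frac1{4s}.
\]
Define polynomials $w_\theta$ for trees and $W_\Phi$ for forests as follows. A single vertex has $w_\theta=1/8$. For a forest, $W_\Phi$ is the product of $w_\theta$ over its trees. If deleting the root of $\theta$ leaves a nonempty forest $\Phi$, then $w_\theta=[\Lambda W_\Phi]$.

Let $\av(\Phi)$ count the $2431$-avoiders whose hull is the contour of $\Phi$. The next lemma is a form of the labeled Dyck path encoding of Bloom, Saracino and Elizalde \cite{BS,BE}. We give a direct proof, which groups open arcs into blocks as in \cite{Jel}.

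\begin{lemma}\label{l:encode}
The function $\av$ is multiplicative over the trees of a forest. If $\theta$ is obtained by adding a root to a forest $\Phi$, then $\av(\theta)=8^{|\Phi|}W_\Phi(0)$. Consequently $\av(\Phi)\le 8^{|\Phi|}W_\Phi(0)$ for every forest.
\end{lemma}

\begin{proof}
A path compatible with $\pi$ is its hull exactly when every peak is an arc. For such a matching, $\pi$ contains $2431$ if and only if three arcs $a,b,c$, opened in this order and all open at some moment, close in the order $a,c,b$. Indeed, a peak between the opener of $c$ and the closer of $a$ supplies the fourth arc. So the rule to be obeyed is this: when an arc closes, the open arcs younger than it must later close in order of age.

List the open arcs in positions $1,2,\dots$ from oldest to youngest. The rule divides the list into blocks, and only the first arc of a block may close next. Mark the positions where blocks begin. An up step adds a marked position on top. A down step chooses a mark, erases all marks above it, and deletes the top position. At a peak the top mark must be chosen.

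For a subtree, let $\hat w(x)$ count the sequences of choices, with $x$ recording the number of marks erased below the level of its root. Here we suppose that the supply of lower marks is unlimited. A leaf has $\hat w=1$. Otherwise let $\hat W$ be the product over the children. If they erase nothing, the final down step erases no lower mark in two ways, and any positive number in one way. If they erase $k\ge1$ marks, then $k-1$ of these are lower marks, and the final step erases any further number in one way. Hence
\[
\hat w=\Big(1+\frac1{1-x}\Big)\hat W(0)+\frac{\hat W-\hat W(0)}{x(1-x)}.
\]
The substitution $x=s/(2+s)$ turns this into $\hat w=[8\Lambda\hat W]$, so $\hat w$ becomes $8^{|\theta|}w_\theta$.

For a vertex on level $1$, the legal sequences are those in which its children erase nothing, and its own down step is forced. This proves the first two claims. The last follows because $W_\Phi(0)/8\le w_\theta(0)$ when $\theta$ is $\Phi$ with a root added.
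\end{proof}

Let $T=\sum_\theta w_\theta$ and $K=1/(1-T)$, so that $T=\frac18+[\Lambda(K-1)]$. B\'ona \cite{Bon97} proved
\[
\sum_{n\ge0}|\fkS_n(2431)|z^n=\frac{32z}{1+20z-8z^2-(1-8z)^{3/2}} .
\]
At $z=1/8$ this equals $32/27$, and by Lemma~\ref{l:encode} it equals $1/(1-K(0)/8)$. Thus $K(0)=5/4$. All coefficients of $T$ are finite, since $T_{k+1}\le4T_k$. The equation for $T$ now reads $16sT^2-(14s-s^2-5)T+2s-1=0$, and its power series solution is
\[
T=\frac{14s-s^2-5+(1-s)^{3/2}(25-s)^{1/2}}{32s}.
\]
In particular $T(1)=1/4$, $T'(1)=1/8$, $K(1)=4/3$, and $T_k$ is asymptotic to a positive multiple of $k^{-5/2}$.

\subsection{A random walk}
Put $g=\Lambda K^2$. Expanding at $s=1$ gives
\[
g(s)=1+\sqrt{2/3}\,(1-s)^{3/2}+O((1-s)^2).
\]
So $g$ is the step distribution of a centered aperiodic random walk, with steps at least $-1$, that is attracted to a stable law of index $3/2$. The operator $PX=[gX]$ moves a measure by one step of this walk and kills it at $-1$.

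Let $\zeta_k$ be the first time the walk has descended by $k$. It is a sum of $k$ copies of $\zeta_1$. The generating function $\xi(z)$ of $\zeta_1$ satisfies $zg(\xi)=1$, so $1-\xi$ is asymptotic to a multiple of $(1-z)^{2/3}$. We use the following standard facts \cite{Fel,Sko}.
\begin{enumerate}
\item[(W1)] After $h$ steps, each position has probability $O(h^{-2/3})$.
\item[(W2)] $\zeta_k/k^{3/2}$ converges to a law with a positive density on $(0,\infty)$.
\item[(W3)] After rescaling time by $d$ and space by $d^{2/3}$, the walk converges to a stable process. The running infimum of that process has no atoms, so the killed walk also converges at each positive time, for any convergent sequence of starting points.
\end{enumerate}

Let $Y_h=\sum_{j<h}P^jT$. Let $T_h$ be the sum of $w_\theta$ over trees with at most $h$ levels, and put $K_h=1/(1-T_h)$ and $E_h=T-T_h$. From now on a subscript on $T$ refers to height, and $X_{h,k}$ denotes a coefficient of $X_h$.

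\begin{lemma}\label{l:basic}
\begin{enumerate}
\item[(a)] $\|Y_h\|=O(h^{1/3})$. The measure with mass $h^{-1/3}Y_{h,k}$ at $kh^{-2/3}$ converges weakly to a finite measure that gives positive mass to $(0,\infty)$.
\item[(b)] $\|E_h\|\le1/(h+1)$, $\ \sup_kE_{h,k}=O(h^{-5/3})$, and $\|T_{h+1}-T_h\|=O(h^{-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The numbers $Q_j=\|P^jT\|$ decrease, and their generating function is $(T(1)-\xi T(\xi))/(1-z)$. By the Tauberian theorem, $Q_j\sim q_0j^{-2/3}$ with $q_0>0$. Counting the killed mass gives $Y_{h+1}=gY_h+T-(T(1)-Q_h)/s$. Solving this recurrence at $s=\exp(-xh^{-2/3})$, we get
\[
h^{-1/3}Y_h(s)\longrightarrow\int_0^1e^{\sqrt{2/3}\,x^{3/2}(1-t)}\big(q_0t^{-2/3}-\tfrac38x\big)\,dt\qquad(x\ge0).
\]
The limit is continuous and nonconstant, so the continuity theorem for Laplace transforms applies.

(b) We have $E_{h+1}=[\Lambda KK_hE_h]$. Hence $\|E_{h+1}\|\le\|E_h\|/(1+\frac43\|E_h\|)$, which gives the first bound. Also $E_{h+j}\le P^jE_h$, and (W1) gives the second. In the same way $T_{h+2}-T_{h+1}\le P(T_{h+1}-T_h)$. So $\|T_{h+1}-T_h\|$ decreases, and the first bound implies the third.
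\end{proof}

\section{Trees of bounded height}\label{sec:height}

\subsection{The constant $\kappa$}
Let $d$ be large and put $\delta=\lambda d^{-4/3}$. Let $T_h^\lambda$ be the sum of $e^{\delta|\theta|}w_\theta$ over trees with at most $h$ levels, and let $D_h=T_h^\lambda-T_h$. This is a power series in $s$ and $\lambda$ with nonnegative coefficients, which increase with $h$. It satisfies
\begin{equation}\label{e:D}
D_{h+1}=(e^\delta-1)T_{h+1}+e^\delta\Big[\Lambda K_h^2\,\frac{D_h}{1-K_hD_h}\Big],
\end{equation}
where the quotient stands for a geometric series.

A tree with a large label is useful only if there is room above it to bring that label down to zero. We therefore put $\omega_j(k)=\PP(\zeta_k\le j)$ and $\|X\|_j=\sum_k\omega_j(k)|X_k|$. The Markov property gives
\begin{equation}\label{e:norm}
\|XX'\|_j\le\|X\|_j\|X'\|_j,\qquad\|PX\|_{j-1}\le\|X\|_j,\qquad\|X\|_j\le\|X\|,
\end{equation}
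and $\|X\|_0=|X(0)|$. For $0\le h\le d$, define the power series
\[
\psi_d(\lambda,h)=d\sum_k\omega_{d-h}(k)D_{h,k}.
\]

\begin{lemma}\label{l:local}
\begin{enumerate}
\item[(a)] There is $\lambda_0>0$ such that $\psi_d(\lambda_0,h)\le1$ for all large $d$ and all $h\le d$.
\item[(b)] Given $A,\lambda_1>0$, there is $\eps>0$ such that the following holds for large $d$. If $0\le\lambda\le\lambda_1$ and $\psi_d(\lambda,h_0)\le A$, then $\psi_d(\lambda,h)\le A+1$ for $h_0\le h\le\min(h_0+\eps d,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_h=\|D_h\|_{d-h}$. Replace $T_{h+1},K_h$ by $T,K$ in \eqref{e:D}, iterate, and apply \eqref{e:norm}. As long as the earlier $y_j$ are at most $1/4$, this gives
\[
y_h\le e^{\delta d}\Big(y_{h_0}+2\delta\|Y_{h-h_0}\|+2\sum_{h_0\le j<h}y_j^2\Big).
\]
Here $e^{\delta d}\to1$ and $\delta\|Y_{\lfloor\eps d\rfloor}\|=O(\lambda\eps^{1/3}/d)$. Part (b) follows by induction on $h$. Taking $h_0=0$, the same induction gives $dy_h=O(\lambda)$ for all $h\le d$ when $\lambda$ is small.
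\end{proof}

\begin{lemma}\label{l:limit}
For $0<t<1$ and $p\ge1$, the coefficient of $\lambda^p$ in $\psi_d(\lambda,\lfloor td\rfloor)$ has a finite limit $a_p(t)$ as $d\to\infty$.
\end{lemma}

\begin{proof}
Say that series $X$ depending on $d$ \textbf{converge} if the measures with mass $dX_k$ at $kd^{-2/3}$ converge weakly. We show that $T-T_h^\lambda$ converges whenever $\lambda\le0$ is fixed and $h\sim td$. By (W2), $\psi_d(\lambda,\lfloor td\rfloor)$ then has a limit for every $\lambda\le0$. These functions are bounded on $|\lambda|\le\lambda_0$ by Lemma~\ref{l:local}, so Vitali's theorem finishes the proof.

For $0\le X\le T$, let $\cM X=e^\delta(\frac18+[\Lambda X/(1-X)])$. Then $0\le\cM X\le T$ and $T_h^\lambda=\cM^h0$. Writing $X^+$ for the coefficientwise positive part, we have
\begin{equation}\label{e:contract}
(\cM X-\cM X')^+\le P(X-X')^+ .
\end{equation}
For $\eta>0$, let $A_0$ be the part of $T$ with labels below $\eta d^{2/3}$, and put $A_h=\cM^hA_0\ge T_h^\lambda$.

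We first compare $A_h$ with $T_h^\lambda$. Let $j=\lfloor\eps d\rfloor$. The coefficient of $\delta$ in $D_j$ is at most $Y_j$, by \eqref{e:D}. Lemma~\ref{l:basic} therefore gives
\[
\|(A_0-T_j^\lambda)^+\|\le|\delta|\,\|Y_j\|+\sum_{k<\eta d^{2/3}}E_{j,k}=O(\eps^{1/3}+\eta\eps^{-5/3})/d .
\]
By \eqref{e:contract}, the same bound holds for $\|(A_h-T_{h+j}^\lambda)^+\|$. Moreover $\|T_{h+j}^\lambda-T_h^\lambda\|\le\|T_{h+j}-T_h\|=O(\eps/d)$. Choosing $\eps$ and then $\eta$ small makes $\limsup d\|A_h-T_h^\lambda\|$ as small as we like. It is thus enough to prove that $U_h=T-A_h$ converges for fixed $\eta$.

The series $U_0$ converges, because the coefficients of $T$ decay like $k^{-5/2}$. We have
\[
U_{h+1}=(1-e^\delta)T+e^\delta P\big(U_h/(1+KU_h)\big)\le|\delta|T+PU_h .
\]
So $\|U_h\|=O(1/d)$ for $h\le d$. Expanding and iterating,
\begin{equation}\label{e:duhamel}
U_h=P^hU_0+|\delta|Y_h-\sum_{j<h}P^{h-j}(KU_j^2)+O(d^{-4/3}),
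\end{equation}
with the error measured in $\|\cdot\|$. For $h\le\eps'd$ with $\eps'$ a small constant, the right side without its error term is a contraction on a suitable ball in the norm $d\max_h\|U_h\|$, uniformly in $d$. Hence its Picard iterates approximate $U$ arbitrarily well as $d\to\infty$.

Each iterate converges. To see this, note that $|\delta|Y_h$ converges by Lemma~\ref{l:basic}(a). If nonnegative series $X,X'$ converge, then so does $dKXX'$. By (W3), so does $P^iX$ when $i/d$ has a positive limit. The sums over $j$ are handled by dominated convergence. An iterate is a finite signed sum of nonnegative terms built by these operations.

Thus $U_h$ converges on a first interval of times. Restarting \eqref{e:duhamel} a bounded number of times reaches $t$.
\end{proof}

We can now define
\[
\psi(\lambda,t)=\sum_{p\ge1}a_p(t)\lambda^p\in[0,\infty],\qquad
\kappa=\sup\Big\{\lambda\ge0:\ \sup_{0<t<1}\psi(\lambda,t)<\infty\Big\}.
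\]
Fatou's lemma gives $\kappa\ge\lambda_0>0$. We will see shortly that $\kappa$ is finite.

\begin{lemma}\label{l:sharp}
If $0<\lambda<\kappa$, then $\max_{h\le d}\psi_d(\lambda,h)$ is bounded as $d\to\infty$.
\end{lemma}

\begin{proof}
Choose $\lambda_1\in(\lambda,\kappa)$ and let $A=1+\sup_t\psi(\lambda_1,t)$. Take $\eps$ from Lemma~\ref{l:local}(b), put $t_i=(i-1)\eps/2$, and choose $\lambda_1>\lambda_2>\dots>\lambda$. Suppose that $\psi_d(\lambda_i,\lfloor t_id\rfloor)\le A$ for large $d$, as is true for $i=1$. Then $\psi_d(\lambda_i,h)\le A+1$ for $\lfloor t_id\rfloor\le h\le\min(t_{i+1},1)d$.

If $t_{i+1}<1$, this bounds the coefficient of $\lambda^p$ at time $\lfloor t_{i+1}d\rfloor$ by $(A+1)\lambda_i^{-p}$. By dominated convergence, $\psi_d(\lambda_{i+1},\lfloor t_{i+1}d\rfloor)$ tends to $\psi(\lambda_{i+1},t_{i+1})\le A-1$. The induction continues until it covers all $h\le d$.
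\end{proof}

\subsection{A lower bound}
The next lemma says that once $\psi$ is large, a little extra height produces many large trees of label zero.

\begin{lemma}\label{l:amplify}
For each $0<\eps\le1/4$ there is $A$ with the following property. Suppose that $\lambda\ge\lambda_0$ and $\psi(\lambda,t)>A$ for some $t$. Then for every large $d$ there is $m_0\le d^{1.34}$ with $\delta m_0\ge\frac1{10}\log^2d$ such that the trees with $m_0$ vertices and at most $(1+8\eps)d$ levels satisfy
\[
\sum_\theta w_\theta(0)\ge d^{-5}e^{-\delta m_0}.
\]
Moreover, $a_1(1/2)>0$.
\end{lemma}

\begin{proof}
The positive constants $c_i,C_i$ below depend only on $\eps$. We write $\succeq$ for inequality of coefficients in both $s$ and $\lambda$. Let $h_0=\lfloor\eps d\rfloor$, $\tilde g=\Lambda K_{h_0}^2$ and $\tilde PX=[\tilde gX]$. Then $\tilde g\le g$, and $\beta=\|g-\tilde g\|=O(1/(\eps d))$. For $h\ge h_0$, equation \eqref{e:D} gives
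\begin{equation}\label{e:lower}
D_{h+1}\succeq\delta T_{h_0}+\tilde PD_h+\tfrac14D_h^2,
\qquad\text{so}\qquad
D_{h+j}\succeq\tfrac14\sum_{i<j}\tilde P^i(D_h^2).
\end{equation}

\emph{Step 1: a window of labels.} Let $L=\lfloor\eta d\rfloor$ with $\eta\le\eps$. By \eqref{e:lower}, $D_{h_0+L}\succeq\delta\tilde Y$, where $\tilde Y=\sum_{i<L}\tilde P^iT_{h_0}$. We have
\[
\|Y_L-\tilde Y\|\le L\|E_{h_0}\|+L\beta\|Y_L\|=O(\eta/\eps)L^{1/3}.
\]
By Lemma~\ref{l:basic}(a), there is an absolute constant $b>0$ such that $Y_L$ has mass of order $L^{1/3}$ on $[2\ell,4\ell]$, where $\ell=\lfloor bL^{2/3}\rfloor$. Fix $\eta$ so small that $\tilde Y$ retains half of this mass. Then
\begin{equation}\label{e:window}
\text{for $h\ge2\eps d$, the coefficient of $\lambda$ in $D_h$ has mass at least $c_1/d$ on $[2\ell,4\ell]$.}
\end{equation}
Taking $\eps=1/4$ and using (W2) shows that $a_1(1/2)>0$.

\emph{Step 2: lowering a label.} Let $\tilde\omega_j(k)$ be the total $\tilde g$-weight of paths of length at most $j$ that end on first descending by $k$. The probability distribution $\tilde g+\beta/s$ is stochastically smaller than $g$, and it is at most $(1+4\beta)\tilde g$. Therefore
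\begin{equation}\label{e:tilde}
\tilde\omega_j(k)\ge c_2\,\omega_j(k)\qquad\text{for all $k$ and all $j\le d$.}
\end{equation}
We claim that for $k\in[2\ell,4\ell]$ and $1/\log d\le\eps'\le\eps$,
\begin{equation}\label{e:green}
\sum_{i<\eps'd}\tilde P^is^k\quad\text{has mass at least}\quad d\exp(-C_1/\eps'^2)\quad\text{on $[\ell,2\ell]$.}
\end{equation}
Divide the descent from $k$ to $\lfloor3\ell/2\rfloor$ into $\lceil\eps'^{-2}\rceil$ nearly equal parts, and divide the time $\eps'd/2$ equally among them. Each part has size $O(\eps'^2d^{2/3})$ and is allowed a time of order $\eps'^3d$. By (W2), each is completed in time with probability bounded below. We then apply \eqref{e:tilde} to the whole descent. Afterwards, for a time $\min(\eps'/2,c_3)d$, the paths that remain in $[\ell,2\ell]$ have $\tilde g$-weight at least $1/2$. This follows from (W3) and the bound on $\beta$, and it proves \eqref{e:green}.

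\emph{Step 3: repeated squaring.} Let $Z_h(\lambda)$ be $d$ times the mass of $D_h$ on $[\ell,2\ell]$. By \eqref{e:lower} and \eqref{e:green},
\begin{equation}\label{e:square}
Z_{h+\lceil\eps'd\rceil}\succeq\tfrac14\exp(-C_1/\eps'^2)Z_h^2\qquad(h\ge h_0).
\end{equation}
To start the iteration, let $h=\lfloor td\rfloor$ and $h'=h+\lceil2\eps d\rceil$. The square $D_{h'}^2$ dominates the product of $D_h$ with the part of $D_{h'}$ described in \eqref{e:window}. A term of this product has label $k+k'$, where $k$ comes from $D_h$ and $k'\in[2\ell,4\ell]$. In \eqref{e:lower}, keep the paths that reach $k'$ within $d-h$ steps and then continue as in \eqref{e:green} with $\eps'=\eps$. By \eqref{e:tilde},
\[
Z_{h_1}\succeq c_4\lambda\,\psi_d(\lambda,h),\qquad h_1=d+\lceil2\eps d\rceil+\lceil\eps d\rceil .
\]
Choose $p_0$ so that the polynomial $\Pi=\frac12\sum_{p\le p_0}a_p(t)\lambda^p$ exceeds $A/2$ at the given $\lambda$. For large $d$ we have $\psi_d(\lambda,h)\succeq\Pi$.

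Let $N=2^J$ lie in $[\log^2d,2\log^2d)$. Apply \eqref{e:square} with $\eps'=\eps2^{-i/3}$ for $i=1,\dots,J$. This adds at most $3.9\eps d$ levels. Since $\sum_i2^{J-i}2^{2i/3}=O(N)$, we reach a height $h_2$ with $Z_{h_2}\succeq(c_5\lambda\Pi)^N$.

Finally, lower the label to zero within $\eps d$ more levels, using \eqref{e:tilde} and $D_{h_2+i}\succeq\tilde P^iD_{h_2}$. Averaging over $i$ gives, for $h_3=\lfloor(1+8\eps)d\rfloor$,
\[
D_{h_3,0}\succeq c_6d^{-2}(c_5\lambda\Pi)^N .
\]

\emph{Step 4: choosing a size.} Take $A=2/(c_5\lambda_0)$, so that $c_5\lambda\Pi\ge1$ at the given $\lambda$. Let $b_m$ be the sum of $w_\theta(0)$ over trees with $m$ vertices and at most $h_3$ levels. For some $p$ between $N$ and $(p_0+1)N$, the last display gives
\[
\sum_mb_m\frac{(\delta m)^p}{p!}\ge d^{-3}.
\]
The terms with $\delta m<p/10$ contribute at most $e^{-p}$. The terms with $m>d^{1.34}$ are also negligible, because Lemma~\ref{l:local}(a) gives $b_m\le2\exp(-\lambda_0m/h_3^{4/3})$ for them. Since $(\delta m)^p/p!\le e^{\delta m}$, one of the remaining terms provides $m_0$.
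\end{proof}

It follows that $\kappa<\infty$. Indeed, $\psi(\lambda,1/2)\ge\lambda a_1(1/2)$, so Lemma~\ref{l:amplify} applies to some $\lambda$ with $\eps=1/8$. If $\kappa$ were infinite, Lemma~\ref{l:sharp} with $2d$ and $6\lambda$ in place of $d$ and $\lambda$ would give $\sum_\theta w_\theta(0)=O(e^{-2\delta m_0})$. These bounds are incompatible.

\begin{proposition}\label{p:lower}
As $d\to\infty$, uniformly in $m\ge d^{1.49}$, at least
\[
8^m\exp\big(-(\kappa+o(1))\,m/d^{4/3}\big)
\]
permutations in $\fkS_m(2431)$ have a hull of height at most $d$.
\end{proposition}

\begin{proof}
Fix $\lambda>\kappa$ and a small $\eps$, so that Lemma~\ref{l:amplify} applies. Form a forest on $m-1$ vertices from as many trees of size $m_0$ as possible. Their total weight at $s=0$ is at least $\exp(-(1+o(1))\delta m)$, and $R<d^{1.34}$ vertices are left over.

Use the lemma again on these, with $\lfloor R^{2/3}\rfloor$ in place of $d$. This has weight $\exp(-O(R^{1/9}))$ and leaves at most $R^{0.9}$ vertices. Repeat until a bounded number remain, and make those isolated. The leftover vertices use fewer than $d$ levels, and their total weight is $\exp(-O(R^{1/9}))=\exp(-o(\delta m))$.

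Now add a root and apply Lemma~\ref{l:encode}. The hulls have height at most $(1+8\eps)d+1$. Rescale $d$, and let $\eps\to0$ and $\lambda\to\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kappa}]
Proposition~\ref{p:lower} gives $\limsup d^{4/3}\log(8/\mu_d)\le\kappa$. If $0<\lambda<\kappa$, then $T_d^\lambda(0)\le1/5+O(1/d)<1$ by Lemma~\ref{l:sharp}. Hence $\sum e^{\delta|\Phi|}W_\Phi(0)$, taken over forests with at most $d$ levels, is finite. By Lemma~\ref{l:encode}, $\mu_d\le8e^{-\delta}$.
\end{proof}

\subsection{An upper bound under a curved ceiling}
For $\pi\in\fkS_m$ and $t\in[0,1]$, write $\bar H_\pi(t)=m^{-3/5}H_\pi(2mt)$.

\begin{proposition}\label{p:upper}
Let $f$ be continuous and positive on $[0,1]$. The number of $\pi\in\fkS_m(2431)$ with $\bar H_\pi\le f$ is at most
\[
8^m\exp\Big(-\Big(\kappa\int_0^1f^{-4/3}-o(1)\Big)m^{1/5}\Big).
\]
\end{proposition}

\begin{proof}
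Fix $0<\lambda<\kappa$ and an integer $M$. Divide the $2m$ steps into $M$ nearly equal intervals. Let $d_j$ be the maximum of $m^{3/5}f$ over the $j$th interval, rounded up, and put $\delta_j=\lambda d_j^{-4/3}$.

Call a vertex of the hull's forest \textbf{split} if its two steps lie in different intervals. The split vertices are closed under taking ancestors and form a forest with fewer than $M$ leaves, so there are $O(m^{3/5})$ of them. Multiply the weight of every other vertex by $e^{\delta_j}$, where $j$ is its interval. This multiplies $W_\Phi(0)$ by $\exp(\frac mM\sum_j\delta_j-o(1))$. We claim that the sum of the new weights is at most a polynomial in $m$. The proposition then follows from Lemma~\ref{l:encode} on letting $M\to\infty$ and $\lambda\to\kappa$.

Fix the forest of split vertices, and record which intervals meet each of its corners. There are $m^{O(M)}$ possibilities. In a corner on level $h$, the $j$th interval contributes a sequence of trees with at most $d_j-h$ levels. The generating function of this sequence is at most $K/(1-KD)$, where $D$ is the series $D_{d_j-h}$ defined with $d=d_j$. By Lemma~\ref{l:sharp}, $\|D\|_h=O(m^{-3/5})$.

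Let $X_v$ be the generating function of the subtree at a split vertex $v$ on level $h$. All but $O(M)$ such vertices have one split child $v'$ and two sequences. For them,
\[
X_v\le P\Big(\frac{X_{v'}}{(1-KD)(1-KD')}\Big),
\qquad\text{so}\qquad
\|X_v\|_{h-1}\le\big(1+O(m^{-3/5})\big)\|X_{v'}\|_h
\]
by \eqref{e:norm}. At each remaining split vertex, $[\Lambda X]\le PX$ shows that $\|X_v\|_{h-1}$ is at most a constant times the product of the norms $\|X_{v'}\|_h$ of its split children. Working from the leaves to level $0$, we find that the whole forest has norm $\|\cdot\|_0$ bounded by a constant. That norm is its value at $s=0$.
\end{proof}

\section{Asymptotic enumeration}\label{sec:enum}

\subsection{A variational problem}
For $v>0$, let
\[
\cJ_v(f)=\int_0^1\Big(\frac{f'(t)^2}{2v}+\kappa f(t)^{-4/3}\Big)dt
\]
when $f\ge0$ is absolutely continuous and $f(0)=f(1)=0$. For other $f\in C[0,1]$ let $\cJ_v(f)=\infty$. This functional is strictly convex where finite and has compact sublevel sets.

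\begin{lemma}\label{l:var}
The unique minimizer of $\cJ_v$ is $f_v=(v\kappa)^{3/10}f_*$, and $\cJ_v(f_v)=c\,(2/v)^{2/5}$.
\end{lemma}

\begin{proof}
By scaling, it is enough to minimize $\int(f'^2/2+f^{-4/3})$. Using $\int_0^\pi\sin^{3/2}x\,dx=2\sqrt2B/3$, one checks that
\[
f_*'^2/2-f_*^{-4/3}=-B^{4/5},\qquad f_*''=-\tfrac43f_*^{-7/3}.
\]
At distance $t$ from an endpoint, $f_*$ has order $t^{3/5}$ and $|f_*'|=O(t^{-2/5})$. Boundary terms therefore vanish when we integrate by parts against functions of finite energy, and convexity shows that $f_*$ is the minimizer. Integration by parts also gives $\int f_*'^2=\frac43\int f_*^{-4/3}$. With the first identity, this shows that the minimum is $5B^{4/5}$.
\end{proof}

\subsection{Upper bounds}
Consider a centered random walk whose steps have a finite exponential moment, run for a time proportional to $m$, with final variance $(v+o(1))m$. Let $G_m\in C[0,1]$ be its polygonal path divided by $m^{3/5}$. Mogulskii's moderate deviation theorem \cite{Mog} says that $G_m$ satisfies a large deviation principle with speed $m^{1/5}$ and good rate function $I(f)=\int f'^2/(2v)$, for $f(0)=0$.

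\begin{lemma}\label{l:barrier}
Let $\eta_m\to0$ and let $\mathcal Z\subseteq C[0,1]$ be closed, with $\inf_{\mathcal Z}\cJ_v<\infty$. Then
\[
\sum_{\pi\in\fkS_m(2431)}8^{-m}\,\PP\big(G_m\in\mathcal Z,\ |G_m(1)|\le\eta_m,\ \bar H_\pi\le G_m+\eta_m\big)\le e^{-(\inf_{\mathcal Z}\cJ_v-o(1))m^{1/5}}.
\]
\end{lemma}

\begin{proof}
Fix a large $R$ and take $f\in\mathcal Z$ with $I(f)\le R$. Consider the contribution of those $G_m$ within $\eta$ of $f$. For small $\eta$ it eventually vanishes unless $f\ge0$ and $f(1)=0$. In that case Proposition~\ref{p:upper} bounds it by $\exp(-(J_\eta-o(1))m^{1/5})$, where
\[
J_\eta=\inf_{\|f_1-f\|_\infty\le\eta}I(f_1)+\kappa\int(f+2\eta)^{-4/3}.
\]
As $\eta\to0$, $J_\eta$ tends to $\cJ_v(f)$. Cover the compact set $\mathcal Z\cap\{I\le R\}$ by finitely many sufficiently small open balls. The rest of $\mathcal Z$ contributes at most $e^{-(R-o(1))m^{1/5}}$, since $8^{-m}|\fkS_m(2431)|$ is bounded.
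\end{proof}

Since $\sigma_r$ ends in $1$, the last arc to open in any occurrence of $\sigma_r$ is the first to close. So a matching avoids $\rho_r$ exactly when its permutation avoids $\sigma_r$.

Delete the right-to-left minima of a permutation $r$ times. Call the deleted sets \textbf{layers} $r,r-1,\dots,1$ in turn, and call the remainder the \textbf{core}, or layer $0$. Layers $1,\dots,r$ are increasing, and the permutation avoids $\sigma_r$ exactly when its core avoids $2431$. The permutation is determined by its core and two words on $\{0,\dots,r\}$. The \textbf{column word} lists the layers of its points from left to right, and the \textbf{row word} lists them from bottom to top. Put
\[
\gamma=\sqrt8/\nu,\qquad q=1/\sqrt8 .
\]

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t:main}~(a) and (c)]
First let $r=0$. Each $\pi\in\fkS_m(2431)$ belongs to $4^m$ times as many matchings as the probability that a simple random walk of length $2m$ stays weakly above $H_\pi$ and ends at $0$. Lemmas~\ref{l:var} and~\ref{l:barrier} with $v=2$ give
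\[
|\fkF_{2m}(\rho_0)|\le32^m\exp(-(c-o(1))m^{1/5}).
\]
For $r\ge1$, a matching is determined by its core arcs, their positions, and the layer and type (opener or closer) of each other position. Hence
\[
|\fkF_{2n}(\rho_r)|\le\sum_m\binom{2n}{2m}(2r)^{2n-2m}|\fkF_{2m}(\rho_0)|.
\]
Binomial tail bounds reduce this sum to $m=(\gamma+o(1))n$, which gives the upper bound in (a).

For (c), cores of size $m$ account for $O(\binom nm^2r^{2n-2m}8^m)$ permutations. We may therefore assume $|m-\gamma n|\le n^{0.7}$. Append a $0$ to both words. Generate two such words independently, using $0$ with probability $\gamma$ and each other letter with probability $1/\nu$, and stopping at the $(m+1)$st zero. Each pair that we need has probability $\gamma^28^m\nu^{-2n}$.

Let $\alpha_a+rqa$ and $\beta_a+rqa$ be the numbers of nonzero letters before the $a$th zero in the column and row words. Then $\alpha$ and $\beta$ are centered walks with step variance $rq(1+rq)$, and the pairs that we need have $\alpha_{m+1}=\beta_{m+1}$. A core point $(a,b)$ has a point of each layer to its southeast. So each layer has more points below it than to its left, and
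\[
rq(a-b)\le\beta_b-\alpha_a .
\]
By Chernoff's bound, outside an event of probability $\exp(-\Omega(m^{0.3}))$ both walks are bounded by $m^{0.65}$ and vary by at most $m^{1/2}$ over any $O(m^{0.65})$ steps. The last inequality, applied at the peaks, then shows that the hull of the core at time $2a$ is at most $(\beta_a-\alpha_a)/(rq)+O(m^{1/2})$.

The walk $(\beta-\alpha)/(rq)$ has step variance $v=2\nu/r$. Lemmas~\ref{l:var} and~\ref{l:barrier} now give the upper bound in (c).
\end{proof}

\subsection{Lower bounds}
Fix $f=f_v$, and put $F(a)=m^{3/5}f(a/m)$ for $0\le a\le m$. At distance $x$ from the nearer end, $F$ has order $x^{3/5}$ and slope $O(x^{-2/5})$. Divide $[0,m]$ into $O(m^{1/10})$ \textbf{segments}, so that a segment at distance $x$ from the nearer end has length of order $(1+x)^{9/10}$. On such a segment $F$ varies by $O((1+x)^{1/2})$.

\begin{lemma}\label{l:tube}
Let $S$ be a random walk on $\mathbb Z^k$ whose steps have a finite exponential moment, mean $u$ and invertible covariance matrix $\Sigma$. For $z\in\mathbb R^k$ and $\eps>0$ there is $C$ such that
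\[
\PP\big(|S_a-au-F(a)z|\le\eps F(a)+C\ \text{ for all }a\le m\big)\ge\exp\Big(-\Big(\tfrac12z^{\mathsf T}\Sigma^{-1}z\int f'^2+o(1)\Big)m^{1/5}\Big).
\]
\end{lemma}

\begin{proof}
At the end of each segment, prescribe an attainable lattice point within $O(1)$ of the target. On a long segment of length $\ell$, tilt the steps exponentially so that their mean matches the prescribed increment. Under the tilted law, the local limit theorem gives that increment probability $\Omega(\ell^{-k/2})$. A deviation of $\ell^{0.55}$ from the straight line has probability $\exp(-\Omega(\ell^{0.1}))$, and $\ell^{0.55}=o(F)$.

If $F$ changes by $\Delta$ over the segment, undoing the tilt costs $(1+o(1))z^{\mathsf T}\Sigma^{-1}z\,\Delta^2/(2\ell)+O(1)$ in the exponent. Here $o(1)$ refers to $\ell\to\infty$. The boundedly many short segments cost $O(1)$ and are covered by $C$. Finally, $\sum\Delta^2/\ell\le m^{1/5}\int f'^2$, and the polynomial factors cost $O(m^{1/10}\log m)$ in all.
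\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:main}~(a) and (c)]
Take $v=2$ for (a) and $v=2\nu/r$ for (c). Let $m=\lfloor\gamma n\rfloor-C_0$, where the constant $C_0$ is chosen last.

\emph{The core.} Form a direct sum with one summand for each segment. On a long segment, use a $2431$-avoider whose hull has height at most the minimum of $F$ there. On the boundedly many short segments, use the identity. By Proposition~\ref{p:lower}, there are at least
\begin{equation}\label{e:cores}
8^m\exp\Big(-\Big(\kappa\int f^{-4/3}+o(1)\Big)m^{1/5}\Big)
\end{equation}
such cores. Each core point $(a,b)$ satisfies $a-b\le\min(F(a),F(b))$.

\emph{The words.} Suppose $r\ge1$. Generate two words as before, now stopping at the $m$th zero. The vector counting the letters $1,\dots,r$ between consecutive zeros has mean $(q,\dots,q)$. Its covariance matrix has diagonal entries $q+q^2$ and other entries $q^2$.

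Fix a small $\eps$ and put $z_i=q(1+i\eps)/2$. Require that, for every $a$ and $i$, the number of letters $i$ before the $a$th zero is within $\eps^2F(a)+C$ of $qa-z_iF(a)$ in the column word, and of $qa+z_iF(a)$ in the row word. By Lemma~\ref{l:tube}, there are at least
\begin{equation}\label{e:words}
\nu^{2n}8^{-m}\exp\Big(-\Big(\frac{r}{4\nu}\int f'^2+O(\eps)+o(1)\Big)m^{1/5}\Big)
\end{equation}
such pairs. Append $O(1)$ nonzero letters so that all these words have the same content.

Take prefixes of the column and row words containing $a$ and $b$ zeros. Let $e_i$ be the number of letters $i$ in the second prefix minus the number in the first. Then
\begin{equation}\label{e:e}
\big|e_i-q(b-a)-z_i(F(a)+F(b))\big|\le\eps^2(F(a)+F(b))+O(1)\qquad(1\le i\le r).
\end{equation}
So there is a constant $L$ such that $e_{i+1}>e_i-L$ for $1\le i<r$. We may also take $L$ so that $e_1>-L$ for the prefixes preceding a core point.

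Put $r^{rL}\cdots2^{2L}1^L$ at the start of the row word and $1^L2^{2L}\cdots r^{rL}$ at the end of the column word, where exponents denote repetition. Build a permutation from the core and these words, making each of the layers $1,\dots,r$ increasing.

Consider a point of layer $i<r$, and compute the $e_j$ from the letters preceding its column and row, ignoring the letters just added. In layer $i+1$, the number of points below it minus the number to its left is $e_{i+1}+(i+1)L$. This is positive for $i=0$. It is also positive for $i\ge1$, since then $e_i\ge-iL$. Thus every point of layer $i<r$ has a point of layer $i+1$ to its southeast.

It follows that deleting right-to-left minima recovers our layers and core. The permutations are therefore distinct and avoid $\sigma_r$. Their common size is $m/\gamma+O(1)$. For $C_0$ large, a direct sum with a bounded identity brings the size to $n$. Multiplying \eqref{e:cores} by \eqref{e:words} and letting $\eps\to0$ proves (c).

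\emph{The path.} For (a), let $\pi$ be one of these permutations, or the core padded to size $n$ if $r=0$. We claim that
\begin{equation}\label{e:hull}
H_\pi(2nt)\le(1+O(\eps))\,m^{3/5}f(t)+O(1).
\end{equation}
This is immediate for $r=0$. For $r\ge1$, the peaks outside the final identity come from points of layer $r$, where $e_r=O(1)$. At such a point, \eqref{e:e} gives $a-b=(1+O(\eps))F(a)+O(1)$, and $e_i=O(\eps F(a)+1)$ for $i\ge1$. So the peak has height $(1+O(\eps))F(a)+O(1)$ and occurs at time $2a/\gamma+O(F(a)+1)$. Since $F$ varies slowly, \eqref{e:hull} follows.

Apply Lemma~\ref{l:tube} to a simple random walk of length $2n-O(1)$, aiming higher than the right side of \eqref{e:hull} by a factor $1+O(\eps)$. Adding boundedly many up steps at the start and down steps at the end gives at least
\begin{equation}\label{e:paths}
4^n\exp\Big(-\Big(\frac\gamma4\int f'^2+O(\eps)+o(1)\Big)m^{1/5}\Big)
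\end{equation}
Dyck paths above $H_\pi$. Now multiply \eqref{e:cores}, \eqref{e:words} and \eqref{e:paths}, omitting \eqref{e:words} if $r=0$. Since $r/\nu+\gamma=1$, the coefficient of $m^{1/5}$ tends to $-\cJ_2(f_2)=-c$ as $\eps\to0$. This proves (a).
\end{proof}

\subsection{Fixed points and the limit shape}

\begin{proof}[Proof of Theorem~\ref{t:main}~(b)]
Fixed points play no part in a copy of $\rho_r$, so
\[
|\fkI_n(\rho_r)|=\sum_k\binom n{2k}|\fkF_{2k}(\rho_r)|,
\]
as in \cite[Equation (1.1)]{FHT}. The weights $\binom n{2k}(2\nu)^{2k}$ concentrate at $k=\nu n/(2\nu+1)$. Their maximum is $(2\nu+1)^n$ up to a polynomial factor, and their tails are exponentially smaller. Now apply part (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:shape}]
The function $A$ agrees with the Dyck path of the matching at integer times. Let $\mathcal Z$ be the set of functions at distance at least $\eps$ from $f_2$. Since $\cJ_2$ has compact sublevel sets and a unique minimizer, $\inf_{\mathcal Z}\cJ_2>c$. Lemma~\ref{l:barrier} and Theorem~\ref{t:main}~(a) show that the rescaled path lies in $\mathcal Z$ with probability $\exp(-\Omega(n^{1/5}))$.
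\end{proof}

\section{Future directions}\label{sec:future}

\subsection{The constant and finer terms}
Theorem~\ref{t:kappa} characterizes $\kappa$, but we have not evaluated it. We also say nothing about the size of the $o(1)$ terms in Theorem~\ref{t:main}.

\begin{problem}
Find a closed form for $\kappa$, and determine $|\fkS_n(12453)|$ up to a factor $1+o(1)$.
\end{problem}

\subsection{Other cores}
Section~\ref{sec:enum} uses the pattern $2431$ only through its growth rate and Propositions~\ref{p:lower} and~\ref{p:upper}. Suppose that confining another core to height $d$ costs $d^{-b}$ per point. The same balance then suggests the exponent $(2-b)/(2+b)$. It would be interesting to know which exponents occur for single patterns.

\subsection{The patterns $1324$ and $4231$}
Our method depends on an exactly solvable core, and it does not settle the conjectures of \cite{CGZ,BGP}. Finding the exponent for $1324$-avoiding permutations, and for $1324$- and $4231$-avoiding involutions, remains open.

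\end{document}
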